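\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sumh}{\sideset{}{^h}\sum}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Reg}{Reg}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
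\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Fourth and twelfth moments in half-integral weight]{Fourth and twelfth moments of $L$-functions of half-integral weight modular forms and the Weyl bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ run over the Hecke eigenforms of half-integral weight $\kappa\asymp K$ in the Kohnen plus space. The series $L(s,f)$ has no Euler product. For every $0<q\le4$ we show that the harmonic mean of $|L(1/2+it,f)|^q$ over $f$ and $|t|\le K$ has exact order $(\log K)^{q/2}$, as for a Gaussian of variance $\log K$. At the central point we prove the twelfth moment bound $\sum_f|L(1/2,f)|^{12}\ll K^{5+\eps}$, where $O(K^\eps)$ forms are omitted. It follows that, for a set of weights of density one, every eigenform satisfies the Weyl bound
\[
L(1/2,f)\ll_\eps(\kappa^2)^{\frac14-\frac1{12}+\eps}.
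\]
All results are unconditional.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $L$-function of a cusp form $f$ of half-integral weight $\kappa$ is entire and has a functional equation. It has no Euler product, even when $f$ is a Hecke eigenform. Hoffstein has conjectured that the eigenform property should still force the Lindel\"of Hypothesis (see \cite{Kiral,CTWZ}). In the weight aspect the conductor is $\kappa^2$, so the conjecture asks for $L(1/2,f)\ll\kappa^\eps$, while convexity gives $\kappa^{1/2+\eps}$.

For character twists of a fixed form, K\i ral \cite{Kiral} proved a subconvex bound, and Dunn and Zaharescu \cite{DZ} evaluated the second moment. The weight aspect was opened by Creech, Twiss, Wei and Zenz \cite{CTWZ}. They computed the second moment twisted by Hecke eigenvalues and deduced
\begin{equation}\label{eq:CTWZ}
L(1/2,f)\ll_\eps(\kappa^2)^{\frac14-\frac1{40}+\eps}.
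\end{equation}

In integral weight, the stronger results come from higher moments. These include the Weyl bound $\kappa^{1/3+\eps}$ \cite{Peng} and the twelfth moment bounds of Jutila \cite{Jutila} and Humphries and Khan \cite{HK}, which are analogues of Heath-Brown's theorem for $\zeta(s)$ \cite{HB}. Their proofs rely on multiplicativity, which expresses a product of Fourier coefficients as a short sum of Fourier coefficients. There is no such relation in half-integral weight.

This paper goes beyond the second moment in two ways. We find the order of magnitude of a fourth moment, and we prove a twelfth moment bound that reaches the Weyl exponent for all eigenforms of almost every weight.

\subsection{Main Results}
Write $\kappa=k+\frac12$ with $k\in\bZ$. Let $H_\kappa^+$ be the Hecke eigenbasis of the plus space in $S_\kappa(\Gamma_0(4))$. For $f\in H_\kappa^+$ put
\[
f(z)=\sum_{n\ge1}a_f(n)n^{\frac{\kappa-1}2}e(nz),\qquad L(s,f)=\sum_{n\ge1}\frac{a_f(n)}{n^s}.
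\]
Let $F$ be the Shimura lift of $f$, a normalized eigenform of weight $2k$ on $\SL_2(\bZ)$. As in \cite{CTWZ}, the coefficients $a_f(n)$ are real and are scaled so that
\begin{equation}\label{eq:normalization}
a_f(|d|)^2=\pi^2L(1/2,F\times\chi_d)
\end{equation}
for all fundamental discriminants $d$ with $(-1)^kd>0$. The family
\[
\cF(K)=\bigcup_{K\le\kappa\le2K}H_\kappa^+
\]
has $\asymp K^2$ members.

\begin{thmx}\label{thm:A}
Fix $0<q\le4$. For all large $K$,
\[
\sum_{f\in\cF(K)}\frac1{L(1,\sym^2F)}\int_{-K}^K|L(1/2+it,f)|^q\,dt\asymp_qK^3(\log K)^{q/2}.
\]
\end{thmx}

\begin{remark}
For an Euler product in such a family, the expected power of the logarithm is $q^2/4$ \cite{CFKRS}. The exponent $q/2$ shows that the values here are distributed differently. In particular, by the Paley--Zygmund inequality, $|L(1/2+it,f)|\asymp\sqrt{\log K}$ for a positive proportion of the weighted pairs $(f,t)$. Heap and Sahay \cite{HS} found the same growth for Hurwitz zeta functions with suitable irrational shifts.
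\end{remark}

The remaining results concern the central point, with no average over $t$.

\begin{thmx}\label{thm:B}
For every $\eps>0$ there is a set $\cE\subset\cF(K)$ with $|\cE|\ll_\eps K^\eps$ such that
\[
\sum_{f\in\cF(K)\setminus\cE}|L(1/2,f)|^{12}\ll_\eps K^{5+\eps}.
\]
\end{thmx}

\begin{thmx}\label{thm:C}
There is a set $\mathcal W$ of half-integral weights, of density one, such that
\[
\max_{f\in H_\kappa^+}|L(1/2,f)|\ll_\eps\kappa^{\frac13+\eps}\qquad(\kappa\in\mathcal W).
\]
More precisely, for $0<\delta\le\frac1{12}$, at most $O_\eps(K^{1-12\delta+\eps})$ forms in $\cF(K)$ have $|L(1/2,f)|>\kappa^{1/3+\delta}$. Moreover,
\[
\sum_{f\in\cF(K)}|L(1/2,f)|^4\ll_\eps K^{\frac{13}5+\eps}.
\]
\end{thmx}

For comparison, the second moment bounds the number of these forms by $K^{4/3-2\delta+\eps}$, which is more than the number of weights. Together with \eqref{eq:CTWZ}, it bounds the central fourth moment by $K^{29/10+\eps}$.

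\begin{remark}
We do not obtain the Weyl bound in every weight. For the forms in $\cE$ we do not improve \eqref{eq:CTWZ}. These are the forms whose Hecke eigenvalues are abnormally small on a range of primes, and $\cE$ is expected to be empty for large $K$. The proof of Theorem \ref{thm:A} needs the average over $t$, and it does not give an asymptotic formula.
\end{remark}

\subsection{Strategy of the Proof}
For Theorem \ref{thm:A}, the substitute for multiplicativity is Kohnen's formula \cite{Kohnen85}. It writes $a_f(|d|)a_f(|n|)$ as a sum of periods of $F$ over the closed geodesics of discriminant $D=dn$. Bir\'o \cite{Biro} has used formulas of this kind to obtain a summation formula for four Fourier coefficients of Maass forms of weight $1/2$. Products of four coefficients also arise in the work of Blomer and Corbett \cite{BC}.

By Kohnen's formula, the square of a Dirichlet polynomial of length $K$ is linear in $F$ and involves discriminants $D\le K^2$. The $t$-integral confines $\sqrt D$ to intervals of bounded length. Outside the cusp, the geodesics belonging to one interval have neighborhoods of width $1/K$ with bounded overlap. Bessel's inequality then gives a large sieve inequality. The separation of closed geodesics is a basic point of Linnik's method (see \cite{ELMV}), and thickening a geodesic to bound a period is a familiar device (see \cite{Reznikov}). To avoid losing logarithms, we use the orthogonality of genus characters and estimate the overlap in the cusp separately.

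\medskip

For Theorem \ref{thm:B}, we start from the relative trace formula of \cite{CTWZ}. We derive it again in a form that displays its dependence on $\kappa$. When the second moment is twisted by $\lambda_F(m)$, the regular orbital integrals are essentially
\[
\frac1{m\sqrt\kappa}\sum_{0<n<m^2}c(n)e^{\pm i\kappa\theta_n},\qquad\cos^2\theta_n=\frac n{m^2}.
\]
The coefficients $c(n)$ are sums of theta multipliers. We do not need to evaluate them, because they depend on $\kappa$ only modulo $2$. The Hal\'asz--Montgomery method shows that such a sum is large for few $\kappa$. An amplifier in the sense of \cite{IS} depends on the form being amplified, so we treat all amplifiers at once through the Hilbert--Schmidt norm of a matrix of twisted moments.

\medskip

The paper is arranged as follows.
\begin{itemize}
\item \S\ref{sec:pre} collects the Hecke theory, the kernel function, Kohnen's formula and some averages in integral weight.
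\item \S\ref{sec:cycle} proves the large sieve inequality and applies it to Dirichlet polynomials (Proposition \ref{prop:poly}).
\item \S\ref{sec:orbital} estimates the orbital integrals on arbitrary sets of weights (Proposition \ref{prop:orbital}).
\item \S\ref{sec:proofs} deduces Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}.
\end{itemize}

\subsection{Notation Guide}
\subsubsection{General conventions}
The parameter $K$ is large, and implied constants may depend on $\eps$. A superscript $h$ on a sum over $f$ or $F$ means that each term is divided by $L(1,\sym^2F)$. We abbreviate $a_f(|n|)$ to $a_f(n)$. In \S\ref{sec:cycle} the letter $d$ denotes a fundamental discriminant of sign $(-1)^k$, with $d=1$ allowed.

\subsubsection{Arithmetic functions}
Let $\tau$ be the divisor function, and put
\[
\tau_\square(n)=\#\{e\ge1:e^2\mid n\},\qquad
\varpi(n)=\prod_{2<p\le n}\Big(1+\frac1p\Big(\frac np\Big)\Big),\qquad
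\Pi(n)=\tau_\square(n)^2\varpi(n).
\]
Mertens' estimate gives $\Pi(ns^2)\ll s^\eps\Pi(n)$.

\subsubsection{The modular quotient}
Let $G=\PSL_2(\bR)$, $\Gamma=\PSL_2(\bZ)$, $X=\Gamma\backslash G$ and $a_u=\operatorname{diag}(e^{u/2},e^{-u/2})$. Haar measure on $G$ is hyperbolic area times the probability measure on the rotation group. The height of $x\in X$ is $\hgt(x)=\max_{\gamma\in\Gamma}\operatorname{Im}(\gamma xi)\ge\sqrt3/2$.

\section{Preliminaries}\label{sec:pre}

\subsection{The Hecke Operators}
We use Shimura's group of pairs $\xi=(\gamma,\phi)$, which acts by $f|\xi=\phi(z)^{-2\kappa}f(\gamma z)$ \cite[\S1]{Shimura}. Let $\Delta$ be the lift of $\Gamma_0(4)$ given by the theta multiplier. For odd squarefree $m$ put
\[
\Omega_m=\Delta\,\xi_m\,\Delta,\qquad\xi_m=(\operatorname{diag}(1,m^2),m^{1/2}),\qquad
T_mf=\frac1m\sum_{\xi\in\Delta\backslash\Omega_m}f|\xi.
\]
Thus $T_m$ is $m^{1-\kappa}$ times Shimura's $T(m^2)$. An element of $\Omega_m$ is determined by its matrix $\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}$. This matrix is integral, with $ad-bc=m^2$ and $4\mid c$, and $\phi(z)^2=\pm(cz+d)/m$. The cosets have upper triangular representatives, one of which is $(\operatorname{diag}(m^2,1),m^{-1/2})$. We have $T_m=\prod_{p\mid m}T_p$, and $T_p$ replaces $a_f(n)$ by
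\begin{equation}\label{eq:hecke}
a_f(p^2n)+\Big(\frac{(-1)^kn}p\Big)\frac{a_f(n)}{\sqrt p}+a_f(n/p^2).
\end{equation}

Extend $H_\kappa^+$ to an orthogonal basis $H_\kappa$ of $S_\kappa(\Gamma_0(4))$ with $T_mf=\lambda_f(m)f$. The eigenvalues are real, and $|\lambda_f(p)|\le2$ by the Shimura correspondence \cite{Shimura,Niwa} and Deligne's bound.

Let $f\in H_\kappa^+$. Then $\lambda_f(m)=\lambda_F(m)$. The coefficients of $f$ are supported on the integers $|d|r^2$, with $d$ fundamental of sign $(-1)^k$. They satisfy the two equivalent relations \cite{KZ}
\begin{equation}\label{eq:squares}
a_f(dr^2)=a_f(d)\sum_{e\mid r}\frac{\mu(e)\chi_d(e)}{\sqrt e}\lambda_F(r/e),\qquad
a_f(d)\lambda_F(r)=\sum_{e\mid r}\frac{\chi_d(e)}{\sqrt e}a_f(dr^2/e^2).
\end{equation}
In particular $a_f(n)\ll\kappa n$, by \eqref{eq:normalization} and convexity. The Rankin--Selberg formula and \cite[Theorem 1]{KZ} give the Petersson norms
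\begin{equation}\label{eq:norms}
\|F\|^2\asymp\frac{\Gamma(2k)}{(4\pi)^{2k}}L(1,\sym^2F),\qquad
\|f\|^2\asymp\frac{\Gamma(\kappa)}{(4\pi)^{\kappa}}L(1,\sym^2F),
\end{equation}
and it is standard that $L(1,\sym^2F)\ll\kappa^\eps$.

Let $W=\big(\begin{psmallmatrix}0&-1\\4&0\end{psmallmatrix},(-2iz)^{1/2}\big)$. The function $\Lambda(s,f)=\pi^{-s}\Gamma(s+\kappa/2)L(1/2+s,f)$ satisfies
\begin{equation}\label{eq:FE}
\Lambda(s,f)=\Lambda(-s,f|W),\qquad a_{f|W}(n)=\pm2^{-1/2}a_f(4n).
\end{equation}
The second identity, whose sign depends only on $k$, is Kohnen's description of the plus space as an eigenspace of $W_4U_4$ \cite{Kohnen80}.

\subsection{The Kernel Function}
For $y_1,y_2>0$ put $e^r=\sqrt{y_1y_2}$, $e^s=\sqrt{y_1/y_2}$ and
\[
\cK_m(y_1,y_2)=(y_1y_2)^{\kappa/2}\sum_{f\in H_\kappa}\lambda_f(m)\frac{f(iy_1)\overline{f(iy_2)}}{\|f\|^2}.
\]

\begin{lemma}\label{lem:kernel}
For $\kappa>2$,
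\begin{equation}\label{eq:kernel}
\cK_m(y_1,y_2)=\frac{\kappa-1}{4\pi m}\sum_{\xi\in\Omega_m,\ a>0}\rho_\xi(y_1,y_2)^{-2\kappa},
\end{equation}
where $\rho_\xi$ is continuous, does not depend on $\kappa$, and satisfies
\[
\pm\rho_\xi^2=\alpha_\xi:=\frac{ae^s+de^{-s}+i(ce^r-be^{-r})}{2m}.
\]
The sum \eqref{eq:kernel} and its part with $bc\ne0$ are both invariant under $(y_1,y_2)\mapsto(\frac1{4y_1},\frac1{4y_2})$.
\end{lemma}

\begin{proof}
Let $\varphi_w(z)=((z-\bar w)/2i)^{-\kappa}$. The reproducing kernel of $S_\kappa(\Gamma_0(4))$ is $\frac{\kappa-1}{4\pi}\sum_{\xi\in\Delta/\pm1}\varphi_w|\xi$ (see \cite[\S2.3]{CTWZ}). Apply $T_m$. Since $ad$ is odd, the condition $a>0$ selects representatives modulo $\pm1$. This gives \eqref{eq:kernel} with
\[
\rho_\xi=\phi(iy_1)\Big(\frac{\gamma(iy_1)+iy_2}{2i\sqrt{y_1y_2}}\Big)^{1/2},
\]
and squaring gives $\pm\alpha_\xi$.

The element $W$ normalizes $\Delta$, because it fixes the theta function. It conjugates $\xi_m$ to $(\operatorname{diag}(m^2,1),m^{-1/2})\in\Omega_m$. Hence $\xi\mapsto W^{-1}\xi W$ permutes $\Omega_m$, and it preserves $bc$. Every pair $(g,\phi)$ satisfies
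\[
\phi(z)^{-2\kappa}\,\overline{\phi(w)}^{\,-2\kappa}\varphi_{gw}(gz)=\varphi_w(z),
\]
as one checks on the diagonal $z=w$. Since $(-2iz)^{1/2}>0$ on the imaginary axis, the term of $W^{-1}\xi W$ at $(y_1,y_2)$ equals the term of $\xi$ at $(\frac1{4y_1},\frac1{4y_2})$.
\end{proof}

\subsection{Kohnen's Formula}
Lift $F$ to the unit vector $\bF(g)=(F|_{2k}g)(i)/\|F\|$ in $L^2(X)$. Let $Q$ be an integral binary quadratic form, possibly imprimitive, with positive nonsquare discriminant $D$. Choose $g_Q\in G$ with $(Q\circ g_Q)(x,y)=\sqrt D\,xy$. The orbit $C_Q=\{\Gamma g_Qa_u:u\in\bR\}$ is closed and depends only on the $\Gamma$-class $[Q]$. We give it the measure $du$ and put $P_Q(F)=\int_{C_Q}\bF$.

Let $d,n$ be discriminants of sign $(-1)^k$, with $d$ fundamental and $D=dn$ not a square. Write $\chi_d(Q)$ for the genus character \cite[\S I.2]{GKZ}. Kohnen's formula \cite[Theorem 3]{Kohnen85} states that
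\[
D^{\frac{\kappa-1}2}a_f(d)a_f(n)=\pm\frac{2^k\|f\|^2}{6\|F\|^2}\sum_{[Q]:\ \operatorname{disc}Q=D}\chi_d(Q)\int F(z)Q(z,1)^{k-1}\,dz,
\]
where the integral runs once around the closed geodesic of $Q$. The substitution $z=g_Q(ie^u)$ turns this integral into $\pm i^kD^{(k-1)/2}\|F\|P_Q(F)$, with a sign independent of $Q$. By \eqref{eq:norms} and the duplication formula,
\begin{equation}\label{eq:kohnen}
a_f(d)a_f(n)=\frac{\eta_f}{D^{1/4}}\sum_{[Q]:\ \operatorname{disc}Q=D}\chi_d(Q)P_Q(F),\qquad
|\eta_f|^2\asymp k^{1/2}L(1,\sym^2F),
\end{equation}
where $\eta_f$ depends only on $f$.

\subsection{Averages over the Shimura Lifts}

\begin{lemma}\label{lem:twists}
Let $d$ be a fundamental discriminant, and consider only weights with $(-1)^kd>0$.
\begin{enumerate}
\item If $\kappa$ is large and $|d|\le\sqrt\kappa$, then $\sum^h_{f\in H^+_\kappa}1\asymp\sum^h_{f\in H_\kappa^+}a_f(d)^2\asymp\kappa$.
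\item If $|d|\le K$, then $\sum_{\kappa\le K}\sum^h_{f\in H_\kappa^+}a_f(d)^4\ll|d|^{1/2}K^2(\log K)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use \eqref{eq:normalization} and the approximate functional equation \cite[Theorem 5.3]{IK}. It has root number $1$ and length $(k|d|)^{1+\eps}$. Part (1) follows from the Petersson formula, which gives
\[
\sumh_F\lambda_F(n)=\frac{2k-1}{2\pi^2}\big(\delta_{n=1}+O(e^{-k})\big)\qquad(n\le k^{7/4}).
\]
For (2), split the sum smoothly into $O(\log K)$ dyadic blocks, and separate $k$ from $n$ in each block by Mellin inversion. Then apply the spectral large sieve \cite[Theorem 2]{DI},
\[
\sum_{k\le K}\sumh_F\Big|\sum_{N<n\le2N}b_n\lambda_F(n)\Big|^2\ll(K^2+N^{1+\eps})\sum_n|b_n|^2.
\]
This gives the bound $(K^2+(K|d|)^{1+\eps})(\log K)^2$, which suffices.
\end{proof}

Let $\cP(Y)$ be the set of primes in $(Y,2Y]$. The next lemma follows the method of Duke and Kowalski \cite{DK}.

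\begin{lemma}\label{lem:exceptional}
Fix $0<\eps<1$. Let $\cE$ be the set of $f\in\cF(K)$ such that $\sum_{p\in\cP(Y)}\lambda_F(p)^2<\frac12|\cP(Y)|$ for some power of two $Y\in[K^\eps,K]$. Then $|\cE|\ll K^\eps$.
\end{lemma}

\begin{proof}
The lifts $\sym^2F$ are cuspidal on $\GL_3$ \cite{GJ}, with level one and analytic conductor $O(K^2)$. They are pairwise distinct, by Ramakrishnan's appendix to \cite{DK}. There are $O(Q^{6+\eps'})$ cuspidal representations of $\GL_3$ with analytic conductor at most $Q$, and \cite[Theorem 1.1]{TZ} bounds their large sieve constant by $(NQ)^{\eps'}(N+Q^{18+\eps'})$. Hence, for any $\eps'>0$,
\[
\sum_{f\in\cF(K)}\Big|\sum_{n\le N}b_n\lambda_{\sym^2F}(n)\Big|^2\ll_{\eps'}N^{1+\eps'}\sum_n|b_n|^2\qquad(N\ge K^{40}).
\]
Fix $Y$ and put $P=|\cP(Y)|$, $j=\lceil40/\eps\rceil$ and $N=(2Y)^j$. Let $b_n$ be the indicator of the products of $j$ distinct primes of $\cP(Y)$. If $f$ satisfies the inequality of the lemma, then the numbers $\lambda_{\sym^2F}(p)=\lambda_F(p)^2-1\in[-1,3]$ have sum less than $-P/2$. The $j$-th power of this sum is $j!\sum_nb_n\lambda_{\sym^2F}(n)+O_j(P^{j-1})$. So the inner sum above is $\gg_jP^j$ in absolute value. The number of such $f$ is therefore $\ll N^{1+\eps'}P^{-j}\ll K^{\eps/2}$ for small $\eps'$. Now sum over $Y$.
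\end{proof}

\section{The Cycle Integrals $P_Q(F)$}\label{sec:cycle}

This section proves the following estimate.

\begin{prop}\label{prop:poly}
For any complex numbers $b_n$ with $|b_n|\le1$,
\[
\sum_{\kappa\le K}\ \sumh_{f\in H_\kappa^+}\int_{-K}^K\Big|\sum_{n\le K}\frac{b_na_f(n)}{n^{1/2+it}}\Big|^4dt\ll K^3(\log K)^2.
\]
\end{prop}

\subsection{A Large Sieve Inequality for Closed Geodesics}

\begin{lemma}\label{lem:bessel}
Let $0<R\le K$. Let $c(Q)$ be a $\Gamma$-invariant function, supported on forms with nonsquare discriminant in $[R^2,R^2e^{1/K}]$. Then
\[
\sum_{k\le K}k^{1/2}\sum_F\Big|\sum_{[Q]}c(Q)P_Q(F)\Big|^2\ll K^2\sum_{[Q]}|c(Q)|^2\int_{C_Q}\Big(1+\frac RK\hgt\Big),
\]
where $F$ runs over the normalized eigenforms of weight $2k$ and level one.
\end{lemma}

\begin{proof}
We first translate the cycle. For $g=\begin{psmallmatrix}g_1&g_2\\g_3&g_4\end{psmallmatrix}\in G$ put $\omega(g)=(g_1-ig_2)(g_4+ig_3)$. Then
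\begin{equation}\label{eq:translate}
\int_{C_Q}\bF(xg)\,dx=\omega(g)^{-k}P_Q(F).
\end{equation}
To see this, let $\ell$ be the length of $C_Q$, and let $\Phi(z)=(z/i)^k(F|_{2k}g_Q)(z)/\|F\|$. We have $\Phi(e^\ell z)=\Phi(z)$ and $\bF(g_Qa_ug)=\omega(g)^{-k}\Phi(e^u\cdot gi)$. The function $\int_0^\ell\Phi(e^uz)\,du$ is holomorphic on $\bH$ and constant on rays, so it is constant. This proves \eqref{eq:translate}.

For a small absolute constant $\delta>0$, let
\[
B=\{\pm g:\ 1\le g_1\le2,\ |g_2|\le\delta/K,\ |g_3|\le\delta/K\}.
\]
Its measure is $|B|\asymp K^{-2}$. For $g\in B$ and $0\le u\le1$,
\[
\omega(ga_u)=1+2g_2g_3+i(g_1g_3e^u-g_2g_4e^{-u})=1+O(\delta/K).
\]
We may therefore choose $\delta$ so that $|\omega(ga_u)^{-k}-1|\le\frac12$ for all $k\le K$.

For $x\in G$, let $m_Q(x)$ be the measure of $\{u\in\bR:x\in g_Qa_uB\}$. The condition on $g_1$ shows that $m_Q(x)\le2\log2$. Define a function on $X$ by
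\[
\Psi(x)=\frac1{|B|}\sum_Qc(Q)m_Q(x),
\]
where the sum is over all forms, not over classes. Unfolding gives, for $\psi$ on $X$,
\begin{equation}\label{eq:unfold}
\int_X\psi(x)\sum_{Q'\in[Q]}m_{Q'}(x)\,dx=\int_B\int_{C_Q}\psi(xg)\,dx\,dg.
\end{equation}
Put $\bF^\flat(x)=\int_0^1\bF(xa_u)\,du$. By \eqref{eq:translate} and \eqref{eq:unfold},
\[
\Big|\int_X\Psi\,\bF^\flat\Big|\ge\frac12\Big|\sum_{[Q]}c(Q)P_Q(F)\Big|.
\]
Distinct eigenforms generate orthogonal subrepresentations of $L^2(X)$, so the functions $\bF^\flat$ are orthogonal. The matrix coefficient of a lowest weight vector gives
\[
\|\bF^\flat\|^2=\int_0^1\int_0^1\cosh\Big(\frac{u-u'}2\Big)^{-2k}du\,du'\ll k^{-1/2}.
\]
By Bessel's inequality, the left side of the lemma is $\ll\|\Psi\|^2$.

It remains to bound the overlap. If $c(Q)m_Q(x)\ne0$, then for some $g\in B$,
\[
Q\circ x=\sqrt D\,[g_1g_3,\ 1+2g_2g_3,\ g_2g_4]=[0,R,0]+O(R/K).
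\]
Modulo $\Gamma$, write $x$ as $\begin{psmallmatrix}1&v\\0&1\end{psmallmatrix}a_{\log y}$ times a rotation, with $y=\hgt(x)$. For $Q=[A_1,A_2,A_3]$, the vector
\[
\big(A_1y,\ A_2+2A_1v,\ (A_1v^2+A_2v+A_3)/y\big)
\]
must then lie in a ball of radius $O(R/K)$ that depends only on $x$ and $R$. This leaves $O(1)$ choices for $A_1$ and $A_2$, and $O(1+Ry/K)$ choices for $A_3$. By Cauchy--Schwarz,
\[
|\Psi(x)|^2\ll\frac1{|B|^2}\Big(1+\frac RK\hgt(x)\Big)\sum_Q|c(Q)|^2m_Q(x).
\]
Integrate using \eqref{eq:unfold}, and note that $\hgt(xg)\asymp\hgt(x)$ for $g\in B$.
\end{proof}

\subsection{Lengths and Heights of Closed Geodesics}

\begin{lemma}\label{lem:lengths}
For a positive nonsquare discriminant $D$ and $j\in\{0,1\}$,
\[
\sum_{[Q]:\ \operatorname{disc}Q=D}\int_{C_Q}\hgt^j\ll\sqrt D\,\tau_\square(D)\varpi(D)(\log D)^j.
\]
\end{lemma}

\begin{proof}
Bound $\hgt(x)^j$ by the sum of $\operatorname{Im}(\gamma xi)^j$ over those $\gamma\in\Gamma_\infty\backslash\Gamma$ with $\operatorname{Im}(\gamma xi)\ge\frac12$, and unfold. The form $[a,b,c]$ gives a semicircle of radius $\sqrt D/(2|a|)$. Hence the sums for $j=0$ and $j=1$ are, respectively,
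\[
\ll\sum_{a\le\sqrt D}\varrho(a)\log\frac{2\sqrt D}a\qquad\text{and}\qquad\ll\sqrt D\sum_{a\le\sqrt D}\frac{\varrho(a)}a,
\]
where $\varrho(a)=\#\{b\bmod2a:b^2\equiv D\bmod4a\}$.

The function $\varrho$ is multiplicative. It satisfies $\varrho(p)=1+(\frac Dp)$ and $\varrho(p^\nu)\ll p^{\lfloor\nu/2\rfloor}$. If $p$ is odd and $p^2\nmid D$, then $\varrho(p^\nu)\le2$. The case $j=1$ follows by bounding the sum by its Euler product over $p\le D$.

For $j=0$ we use \cite[Theorem 01]{HT}. Since $\varrho(p)\le2$, it gives
\[
\sum_{a\le x}\varrho(a)\ll\Big(1+\sum_p\sum_{\nu\ge2}\frac{\varrho(p^\nu)\log p^\nu}{p^\nu}\Big)\frac x{\log2x}\sum_{a\le x}\frac{\varrho(a)}a
\ll\frac{x\log D}{\log2x}\,\tau_\square(D)\varpi(D)
\]
for $1\le x\le D$. Here the primes with $p^2\mid D$ contribute the factor $\prod(1+O(\frac{\log p}p))\ll\tau_\square(D)$. Partial summation completes the proof.
\end{proof}

\begin{lemma}\label{lem:mean}
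For $x_1,\dots,x_4\ge1$,
\[
\sum_{x_i\le n_i<2x_i}\Pi(n_1n_2n_3n_4)\ll x_1x_2x_3x_4.
\]
\end{lemma}

\begin{proof}
Put $n=n_1n_2n_3n_4$. By Cauchy--Schwarz, it suffices to show that $\tau_\square(n)^4$ and $\varpi(n)^2$ have bounded means. We have $\tau_\square(n)^4\le\sum_{e^2\mid n}\tau(e)^4$, and the proportion of tuples with $e^2\mid n$ is $O(e^{-2+\eps})$. This settles the first mean.

For the second, we may assume that $x=x_1$ is the largest $x_i$ and that $x$ is large. Put $z=x^{1/10}$ and $h_n(p)=2+2(\frac np)\in[0,4]$. Since $x\le n\le16x^4$,
\[
\varpi(n)^2\ll\frac1{(\log x)^2}\prod_{2<p\le z}\Big(1+\frac{h_n(p)}p\Big)=\frac1{(\log x)^2}\sum_l\frac{h_n(l)}l.
\]
Here $l$ runs over products of distinct odd primes up to $z$, and $h_n$ is extended multiplicatively. With the weights $h_n(l)/l$, the mean of $\log l$ is at most $4\log z+O(1)\le\frac12\log x$. So the terms $l\le x$ make up at least half of the sum. As a function of $n_1$, the quantity $h_n(l)$ is nonnegative, has period $l$, and has mean $\tau(l)$. The mean of $\varpi(n)^2$ over $n_1$ is therefore $\ll(\log x)^{-2}\sum_{l\le x}\tau(l)/l\ll1$.
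\end{proof}

\subsection{Products of Two Fourier Coefficients}
For the rest of \S\ref{sec:cycle}, fix the parity of $k$. For a function $S$ of $f$ and $t$, write
\[
\|S\|_q^q=\sum_{\kappa\le K}\ \sumh_{f\in H_\kappa^+}\int_{-K}^K|S|^q\,dt,
\]
where only weights of this parity are included.

\begin{lemma}\label{lem:sieve}
Let $\beta(d,n)$ be complex numbers, indexed by the pairs in \eqref{eq:kohnen} with $dn\le K^2$. Then
\[
\Big\|\sum_{d,n}\beta(d,n)\frac{a_f(d)a_f(n)}{(dn)^{it}}\Big\|_2^2\ll K^3\sum_D\tau_\square(D)\varpi(D)\bigg\{\sum_{dn=D}|\beta(d,n)|^2+\frac{\sqrt D\log K}K\Big(\sum_{dn=D}|\beta(d,n)|\Big)^2\bigg\}.
\]
\end{lemma}

\begin{proof}
Gallagher's lemma \cite[Theorem 1]{Gallagher} states that
\[
\int_{-K}^K\Big|\sum_Dz_DD^{-it}\Big|^2dt\ll K^2\int_0^\infty\Big|\sum_{x<D\le xe^{1/K}}z_D\Big|^2\frac{dx}x.
\]
For $Q$ of discriminant $D$, put $c(Q)=D^{-1/4}\sum_{dn=D}\beta(d,n)\chi_d(Q)$. Insert \eqref{eq:kohnen} and apply Lemma \ref{lem:bessel} for each $x$. The left side of the lemma is then
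\[
\ll K^3\sum_{[Q]}|c(Q)|^2\int_{C_Q}\Big(1+\frac{\sqrt D}K\hgt\Big).
\]
For the term containing $\hgt$, use $|\chi_d(Q)|\le1$ and Lemma \ref{lem:lengths} with $j=1$.

For the other term, write $Q=eQ_0$ with $Q_0$ primitive. Then $\chi_d(Q)=0$ unless $(d,e)=1$. In that case $\chi_d(Q)=\chi_d(e)\chi_d(Q_0)$, and $\chi_d$ is a character of the narrow class group of discriminant $D/e^2$. Suppose that $d$ and $d'$ give the same character. Every odd prime with $(\frac Dp)=1$ is represented by some $Q_0$, and so satisfies $(\frac{dd'}p)=1$. Hence $dd'$ or $dd'D$ is a square, and each character occurs at most twice. For fixed $D$ and $e$, all the orbits $C_Q$ have the same length. Orthogonality of characters now gives
\[
\sum_{[Q]:\ \operatorname{disc}Q=D}|c(Q)|^2\int_{C_Q}1\le\frac2{\sqrt D}\sum_{dn=D}|\beta(d,n)|^2\sum_{[Q]:\ \operatorname{disc}Q=D}\int_{C_Q}1.
\]
Apply Lemma \ref{lem:lengths} with $j=0$.
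\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:poly}]
Insert the first relation of \eqref{eq:squares}. The variable $e$ carries the summable weight $e^{-3/2}$. By Minkowski's inequality, it suffices to prove $\|S^2\|_2^2\ll K^3(\log K)^2$ for
\[
S=\sum_{|d|r^2\le K}\frac{b(d,r)\,a_f(d)\lambda_F(r)}{(|d|r^2)^{1/2+it}},\qquad|b(d,r)|\le1.
\]
Write $S^2=S_0+S_1$, where $S_0$ contains the terms with $d_1=d_2$.

The sum $S_0$ has the form $\sum_{l\le K}z_ll^{-2it}$, where $l=|d|r_1r_2$ and $z_l\ll l^{-1+\eps}\sum_{d\mid l}a_f(d)^2$. The mean value theorem for Dirichlet polynomials and Lemma \ref{lem:twists}(2) give
\[
\|S_0\|_2^2\ll K\sum_{|d|\le K}|d|^{-7/4}\sum_{\kappa\le K}\ \sumh_{f\in H^+_\kappa}a_f(d)^4\ll K^3(\log K)^2.
\]

In $S_1$ the product $d_1d_2$ is not a square. Use $\lambda_F(r_1)\lambda_F(r_2)=\sum_{g\mid(r_1,r_2)}\lambda_F(r_1r_2/g^2)$, and then the second relation of \eqref{eq:squares} with $d=d_2$. Writing $r_1r_2=g^2es$, we get
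\[
S_1=\sum_{g,e}\frac{\tau(e)(g^2e)^{-2it}}{g^2e^{3/2}}\sum_{d_1\ne d_2}\sum_s\beta_{g,e}(d_1,d_2s^2)\frac{a_f(d_1)a_f(d_2s^2)}{(d_1d_2s^2)^{it}},\qquad
|\beta_{g,e}(d_1,d_2s^2)|\le\frac{\tau(s)}{s\sqrt{d_1d_2}}.
\]
The coefficients $\beta_{g,e}$ do not depend on $f$. They vanish unless $|d_1|,|d_2|\le K$ and $D=d_1d_2s^2\le K^2$. By Minkowski's inequality we may fix $g$ and $e$.

Now apply Lemma \ref{lem:sieve}. In its second term, use $\sqrt D\le K^{1/2}D^{1/4}$ and apply Cauchy--Schwarz to the $\tau_\square(D)$ possible values of $s$. Since $\Pi(ns^2)\ll s^\eps\Pi(n)$, the sums over $s$ converge. We obtain
\[
\frac{\|S_1\|_2^2}{K^3}\ll\sum_{n_1,n_2\le K}\frac{\Pi(n_1n_2)}{n_1n_2}+\frac{\log K}{\sqrt K}\sum_{\substack{n_1n_2=n_3n_4\\n_i\le K}}\frac{\Pi(n_1n_2)}{(n_1n_2)^{3/4}}.
\]
The first sum is $\ll(\log K)^2$ by Lemma \ref{lem:mean}. Every solution in the second sum has the form
\[
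(n_1,n_2,n_3,n_4)=(u_1v_1,\,u_2v_2,\,u_1v_2,\,u_2v_1),\qquad\max(u_1,u_2)\max(v_1,v_2)\le K.
\]
Let $U$ and $V$ be the dyadic sizes of the two maxima. By Lemma \ref{lem:mean}, the second sum is $\ll\sum_{UV\le K}(UV)^{1/2}\ll\sqrt K\log K$. Hence $\|S_1\|_2^2\ll K^3(\log K)^2$.
\end{proof}

\section{The Orbital Integrals $J_{\Sing}(\kappa,m)$ and $J_{\Reg}(\kappa,m)$}\label{sec:orbital}

Throughout this section $K\le\kappa\le2K$. The integer $m\le K^{9/10}$ is either $1$ or a product of two distinct odd primes. For $f\in H_\kappa$ put
\[
\nu(f)=\frac1{\sqrt\kappa\,\|f\|^2}\Big|\int_0^\infty f(iy)y^{\kappa/2}\frac{dy}y\Big|^2.
\]
The integral equals $(2\pi)^{-\kappa/2}\Gamma(\kappa/2)L(1/2,f)$. By \eqref{eq:norms} and Stirling's formula,
\begin{equation}\label{eq:nu}
|L(1/2,f)|^2\ll K^{1+\eps}\nu(f)\qquad(f\in H_\kappa^+).
\end{equation}
Integrate $\kappa^{-1/2}\cK_m$ against $\frac{dy_1dy_2}{y_1y_2}=2\,dr\,ds$. The symmetry in Lemma \ref{lem:kernel} gives
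\begin{equation}\label{eq:RTF}
\sum_{f\in H_\kappa}\nu(f)\lambda_f(m)=J_{\Sing}(\kappa,m)+J_{\Reg}(\kappa,m).
\end{equation}
Here $J_{\Sing}$ is twice the integral of the terms with $bc=0$ over the region $y_1y_2\ge\frac14$. The term $J_{\Reg}$ is the integral of the terms with $bc\ne0$ over all $y_1,y_2>0$. Identity \eqref{eq:RTF} is a form of \cite[Theorem A]{CTWZ}. The new point is the second estimate below.

\begin{prop}\label{prop:orbital}
We have $J_{\Sing}(\kappa,m)\ll m^{-1/2}\log K$. For any set $\cR$ of weights in $[K,2K]$,
\begin{equation}\label{eq:regmean}
\sum_{\kappa\in\cR}|J_{\Reg}(\kappa,m)|^2\ll K^{-1+\eps}\Big(m^2+\min\big(K,|\cR|\sqrt K\big)\Big).
\end{equation}
\end{prop}

\subsection{The Singular Orbital Integrals}
Put $e_n(z)=n^{(\kappa-1)/2}e(nz)$. The cosets defining $T_m$ have upper triangular representatives. By the Lipschitz formula, the terms of \eqref{eq:kernel} with $c=0$ therefore add up to
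\[
\frac{(4\pi)^{\kappa-1}}{\Gamma(\kappa-1)}(y_1y_2)^{\kappa/2}\sum_{n\ge1}(T_me_n)(iy_1)\,e_n(iy_2),
\]
with $T_m$ acting through \eqref{eq:hecke}. The last sum is at most
\[
\sum_{m=m_1m_2m_3}m_2^{-1/2}\sum_{n\ge1}e_{m_1^2n}(iy_1)\,e_{m_3^2n}(iy_2)
\]
in absolute value. The indicator of $y_1y_2\ge\frac14$ is bounded both by $1$ and by $4y_1y_2$. Hence
\[
\iint_{y_1y_2\ge1/4}e_{n_1}(iy_1)e_{n_2}(iy_2)(y_1y_2)^{\kappa/2}\frac{dy_1dy_2}{y_1y_2}\le\frac{\Gamma(\kappa/2)^2}{(2\pi)^\kappa\sqrt{n_1n_2}}\min\Big(1,\frac{\kappa^2}{n_1n_2}\Big).
\]
Since $2^\kappa\Gamma(\kappa/2)^2/\Gamma(\kappa-1)\asymp\sqrt\kappa$, the terms with $c=0$ contribute $O(m^{-1/2}\log K)$ to $J_{\Sing}$.

Now let $b=0$ and $c\ne0$. There are $O(1)$ pairs $(a,d)$. After a translation in $s$,
\[
|\alpha_\xi|^2=\cosh^2s+\Big(\frac{ce^r}{2m}\Big)^2\ge\cosh s\,\Big(1+\Big(\frac{ce^r}{2m}\Big)^2\Big)^{1/2}.
\]
It follows that $\sum_{c\ne0}\int_\bR|\alpha_\xi|^{-\kappa}\,ds\ll me^{-r}/\kappa$. Integrating over $r\ge-\log2$, we find that these terms contribute $O(K^{-1/2})$. As $m\le K$, this proves the first assertion of Proposition \ref{prop:orbital}.

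\subsection{The Calculation of $J_{\Reg}(\kappa,m)$}
For $0<n<m^2$, define $\theta_n\in(0,\pi/2)$ by $\cos^2\theta_n=n/m^2$.

\begin{lemma}\label{lem:regular}
There are functions $z_n^\pm(u,v)\ll K^\eps(\sin2\theta_n)^{-1/2}$, which depend on $\kappa$ only modulo $2$, such that
\[
J_{\Reg}(\kappa,m)=\frac{\kappa-1}{m\sqrt\kappa}\sum_\pm\int_0^\infty\!\!\int_0^\infty\sum_{0<n<m^2}z_n^\pm(u,v)e^{\pm i\kappa\theta_n}\frac{du\,dv}{(1+u+v)^\kappa\sqrt{uv}}+O(K^{-10}).
\]
\end{lemma}

\begin{proof}
We have
\[
J_{\Reg}(\kappa,m)=\frac{\kappa-1}{2\pi m\sqrt\kappa}\sum_{a>0,\ bc\ne0}I(\xi),\qquad I(\xi)=\iint_{\bR^2}\rho_\xi^{-2\kappa}\,dr\,ds.
\]
Put $n=ad$. Then $n\ne m^2$, and $n\neq 0$ because $n$ is odd.

\textbf{Case 1: $n<0$ or $n>m^2$.} Let $l=\min(|ad|,|bc|)\ge1$, and define $\vartheta>0$ by $\sinh\vartheta=\sqrt l/m$. After translating, reflecting and possibly interchanging $r$ and $s$, the function $\alpha_\xi$ becomes a constant of modulus one times
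\[
\cosh\vartheta\cosh s+i\sinh\vartheta\sinh r.
\]
Thus $|\alpha_\xi|\ge\cosh\vartheta$ and $|\alpha_\xi|^2\ge\sinh\vartheta\cosh r\cosh s$, which justifies termwise integration. Move the $r$-contour to $\operatorname{Im}r=-\pi/2$. The real part of the displayed expression stays positive, and we get
\[
|I(\xi)|=\iint_{\bR^2}(\cosh\vartheta\cosh s+\sinh\vartheta\cosh r)^{-\kappa}\,dr\,ds\ll\frac{e^{-(\kappa-2)\vartheta}}{\sinh\vartheta}\le m\Big(1+\frac{\sqrt l}m\Big)^{2-\kappa}.
\]
There are $O(l+m^2)$ matrices for each $l$. Their total is $\ll m^5(1+1/m)^{8-\kappa}$, which is negligible because $m\le K^{9/10}$.

\textbf{Case 2: $0<n<m^2$.} Put $\theta=\theta_n$. After translations,
\[
\alpha_\xi=\cos\theta\cosh s+i\operatorname{sgn}(c)\sin\theta\cosh r.
\]
By continuity, $\rho_\xi=\zeta_\xi\alpha_\xi^{1/2}$, where the root is principal and $\zeta_\xi$ is a constant with $\zeta_\xi^4=1$. So $I(\xi)$ equals $\zeta_\xi^{-2\kappa}I_\theta$ or $\zeta_\xi^{-2\kappa}\overline{I_\theta}$, where
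\[
I_\theta=4\int_0^\infty\!\!\int_0^\infty(e^{i\theta}+x\cos\theta+iy\sin\theta)^{-\kappa}\frac{dx}{\sqrt{x}\sqrt{x+2}}\,\frac{dy}{\sqrt{y}\sqrt{y+2}}.
\]
Here we substituted $\cosh s=1+x$ and $\cosh r=1+y$. Rotate the two rays of integration to $x=e^{i\theta}u/\cos\theta$ and $y=-ie^{i\theta}v/\sin\theta$, with $u,v>0$. The three summands in the bracket stay in the closed first quadrant during the rotation, and $|x+2|,|y+2|\ge2$. Therefore
\[
I_\theta=\frac{e^{-i\kappa\theta}}{\sqrt{\sin2\theta}}\int_0^\infty\!\!\int_0^\infty\frac{g_\theta(u,v)\,du\,dv}{(1+u+v)^\kappa\sqrt{uv}},
\]
where $|g_\theta|\le2\sqrt2$ and $g_\theta$ does not depend on $\kappa$. The factor $\zeta_\xi^{-2\kappa}$ depends only on $\kappa$ modulo $2$. For each $n$ there are at most $2\tau(n)\tau(m^2-n)\ll K^\eps$ matrices. Summing over them gives the lemma.
\end{proof}

\subsection{Estimation of $J_{\Reg}(\kappa,m)$ on a Set of Weights}

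\begin{lemma}\label{lem:halasz}
Put $N=m^2$. Let $\cR$ be a set of weights in $[K,2K]$ that are congruent modulo $2$. If $|z_n|\le(\sin2\theta_n)^{-1/2}$, then
\[
\sum_{\kappa\in\cR}\Big|\sum_{0<n<N}z_ne^{i\kappa\theta_n}\Big|^2\ll K^\eps N\Big(N+\min\big(K,|\cR|\sqrt K\big)\Big).
\]
\end{lemma}

\begin{proof}
We have $2\theta_n=\arccos x_n$ with $x_n=2n/N-1$. These points lie in $(0,\pi)$ and are $2/N$-spaced. Also $\sum|z_n|^2\ll N$. The classical large sieve \cite[Theorem 7.7]{IK} gives the bound $N(N+K)$.

For the other bound, note that $1-|x_n|\ge2/N$, and that $|x_n|\ge1/N$ because $N$ is odd. Split the range of $n$ into $O(\log K)$ intervals $I$, on each of which $x_n$ has constant sign, $|x_n|\asymp\delta$ and $1-x_n^2\asymp\sigma^2$. Then
\[
|I|\ll N\delta\sigma^2,\qquad\sum_{n\in I}|z_n|^2\ll N\delta.
\]
Let $j$ be an integer with $0<|j|\le K$. On $I$, the function $n\mapsto j\arccos x_n$ has a monotonic first derivative of size $|j|/(N\sigma)$, and a second derivative of size $|j|\delta/(N^2\sigma^3)$. If $|j|\le c_0N\sigma$ for a small constant $c_0$, the Kusmin--Landau inequality gives $\sum_{n\in I}e^{2ij\theta_n}\ll N/|j|$. Otherwise van der Corput's second derivative test gives
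\[
\sum_{n\in I}e^{2ij\theta_n}\ll(|j|\delta^3\sigma)^{1/2}+\frac{N\sigma^{3/2}}{(|j|\delta)^{1/2}}\ll\Big(\frac K\delta\Big)^{1/2}.
\]
The matrix $\big(\sum_{n\in I}e^{i(\kappa-\kappa')\theta_n}\big)_{\kappa,\kappa'\in\cR}$ thus has absolute row sums $\ll N\log K+|\cR|(K/\delta)^{1/2}$. This also bounds its operator norm. By duality,
\[
\sum_{\kappa\in\cR}\Big|\sum_{n\in I}z_ne^{i\kappa\theta_n}\Big|^2\ll\big(N\log K+|\cR|(K/\delta)^{1/2}\big)N\delta.
\]
Cauchy--Schwarz over the intervals $I$ completes the proof.
\end{proof}

To prove \eqref{eq:regmean}, split $\cR$ into its two classes modulo $2$. In Lemma \ref{lem:regular}, take the absolute value of the sum over $n$, and bound $(1+u+v)^{-\kappa}$ by $(1+u+v)^{-K}$. The resulting measure in $u,v$ has total mass $\pi/(K-1)$. By Minkowski's inequality and Lemma \ref{lem:halasz}, the left side of \eqref{eq:regmean} is
\[
\ll\frac K{m^2}\cdot\frac1{K^2}\cdot K^\eps m^2\Big(m^2+\min\big(K,|\cR|\sqrt K\big)\Big).
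\]
This proves Proposition \ref{prop:orbital}. \qed

\section{Proof of Theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:A}}
We begin with the upper bound for $q=4$. Let $f\in\cF(K)$ and $|t|\le K$. The functional equation \eqref{eq:FE} gives
\[
|L(1/2+it,f)|\le\Big|\sum_{n\ge1}\frac{a_f(n)V_t(n)}{n^{1/2+it}}\Big|+\Big|\sum_{n\ge1}\frac{a_f(4n)V_{-t}(n)}{n^{1/2-it}}\Big|,
\]
where
\[
V_t(n)=\frac1{2\pi i}\int_{(2)}\frac{\Gamma(\kappa/2+it+w)}{\Gamma(\kappa/2+it)}(\pi n)^{-w}e^{w^2}\frac{dw}w.
\]
By Stirling's formula, the quotient of gamma functions is $\ll K^{\operatorname{Re}w}e^{\pi|w|}$ for $-1\le\operatorname{Re}w\le2$. For $n\le K$, move the contour to $\operatorname{Re}w=-1$, which picks up the residue $1$. Split the range $n>K$ dyadically. The first sum above is then
\[
\ll\Big|\sum_{n\le K}\frac{a_f(n)}{n^{1/2+it}}\Big|+\sum_{j\ge0}4^{-j}\int_\bR e^{-v^2/2}\Big|\sum_{n\le2^jK}\frac{b_{j,v}(n)a_f(n)}{n^{1/2+it}}\Big|\,dv,
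\]
where $|b_{j,v}(n)|\le1$ and $b_{j,v}$ does not depend on $f$, $\kappa$ or $t$. The second sum has a bound of the same shape, with $t$ replaced by $-t$ and with coefficients supported on multiples of $4$ up to $2^{j+2}K$. Apply Minkowski's inequality and Proposition \ref{prop:poly}, with $2^{j+2}K$ in place of $K$. The sum over $j$ converges, and we obtain
\begin{equation}\label{eq:fourth}
\sumh_{f\in\cF(K)}\int_{-K}^K|L(1/2+it,f)|^4\,dt\ll K^3(\log K)^2.
\end{equation}

Next we bound the second moment from below. Put $T=K^{3/4}$ and
\[
\psi(t)=\frac1{T\sqrt\pi}\int_{-K/2}^{K/2}e^{-(t-u)^2/T^2}du,\qquad S(t)=\sum_{n\le\sqrt K}\frac{a_f(n)}{n^{1/2+it}}.
\]
The function $\psi$ is entire. On $\bR$ it satisfies $0\le\psi\le1$, and it is negligible for $|t|>K$. Moreover $\int\psi=K$ and $|\int\psi(t)e^{-it\xi}dt|\le Ke^{-T^2\xi^2/4}$. Move the contour into the half-plane of absolute convergence and integrate termwise. Only the diagonal is not negligible, so
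\[
\int_\bR L(1/2+it,f)\overline{S(t)}\psi(t)\,dt=K\sum_{n\le\sqrt K}\frac{a_f(n)^2}n+O(K^{-10}).
\]
The same formula holds for $\int|S|^2\psi$. We now use $|L|^2\ge2\operatorname{Re}(L\overline S)-|S|^2$, the polynomial growth of $L(1/2+it,f)$ in $\kappa$ and $t$, and Lemma \ref{lem:twists}(1). They give
\begin{equation}\label{eq:second}
\sumh_{f\in\cF(K)}\int_{-K}^K|L(1/2+it,f)|^2\,dt\ge K\sumh_{f\in\cF(K)}\sum_{n\le\sqrt K}\frac{a_f(n)^2}n-O(1)\gg K^3\log K.
\end{equation}

By Lemma \ref{lem:twists}(1), the pairs $(f,t)$ have total weight $\asymp K^3$. Let $M_q$ be the weighted mean of $|L(1/2+it,f)|^q$. By \eqref{eq:fourth} and \eqref{eq:second}, $M_4\ll(\log K)^2$ and $M_2\gg\log K$. H\"older's inequality gives $M_q\le M_4^{q/4}$ for $q\le4$, and $M_q\ge M_2^{q/2}$ for $q\ge2$. For $0<q<2$ it gives $M_2^{4-q}\le M_q^2M_4^{2-q}$. In all cases $M_q\asymp(\log K)^{q/2}$. \qed

\subsection{Proof of Theorem \ref{thm:B}}
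Let $0<\eps<1/30$, and let $\cE$ be as in Lemma \ref{lem:exceptional}. Proposition \ref{prop:orbital} with $m=1$ and $|\cR|=1$ gives
\begin{equation}\label{eq:mass}
\sum_{f\in H_\kappa}\nu(f)\ll\log K.
\end{equation}
For $K^{-2/5}\le\eta\le1$, put
\[
S_\kappa=\{f\in H_\kappa^+\setminus\cE:\nu(f)\ge\eta\},\qquad\mathcal N=\sum_{K\le\kappa\le2K}|S_\kappa|.
\]
We claim that
\begin{equation}\label{eq:count}
\mathcal N\ll K^{-1+5\eps}\eta^{-6}.
\end{equation}

Let $Y$ be the power of two with $K^\eps/\eta\le Y<2K^\eps/\eta$, and put $P=|\cP(Y)|$. A product of two primes of $\cP(Y)$ is at most $K^{9/10}$. For $f\in H_\kappa$, let $v_f=(\lambda_f(p))_{p\in\cP(Y)}\in\bR^P$. Consider the positive semidefinite matrices
\[
\mathbf M=\sum_{f\in H_\kappa}\nu(f)v_fv_f^{\mathsf T},\qquad\mathbf A=\sum_{f\in S_\kappa}v_fv_f^{\mathsf T}.
\]
Write $\mathbf M=\mathbf M_0+\mathbf M_1$, where $\mathbf M_1$ has zero diagonal and off-diagonal entries $J_{\Reg}(\kappa,pp')$. The diagonal entries of $\mathbf M_0$ are $O(\log K)$, by \eqref{eq:mass} and $|\lambda_f(p)|\le2$. By \eqref{eq:RTF}, its other entries are $J_{\Sing}(\kappa,pp')\ll Y^{-1}\log K$. Hence $\mathbf M_0$ has operator norm $O(\log K)$. Since $\mathbf M-\eta\mathbf A$ is positive semidefinite,
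\begin{equation}\label{eq:trace}
\eta\tr(\mathbf A^2)\le\tr(\mathbf A\mathbf M)\le O(\log K)\tr\mathbf A+\tr(\mathbf A^2)^{1/2}\|\mathbf M_1\|_{\mathrm{HS}}.
\end{equation}
For $f\in S_\kappa$ we have $|v_f|^2\ge P/2$, by the definition of $\cE$. Therefore
\[
\tr(\mathbf A^2)=\sum_{f,g\in S_\kappa}(v_f\cdot v_g)^2\ge\sum_{f\in S_\kappa}|v_f|^4\ge\frac P2\tr\mathbf A\ge\frac{P^2}4|S_\kappa|.
\]
As $\eta P\gg K^\eps/\log K$, the first term on the right of \eqref{eq:trace} can be absorbed on the left. This leaves
\[
|S_\kappa|\ll\frac1{\eta^2P^2}\sum_{\substack{p,p'\in\cP(Y)\\p\ne p'}}|J_{\Reg}(\kappa,pp')|^2.
\]
Sum this over $\cR=\{\kappa:S_\kappa\ne\emptyset\}$. Since $|\cR|\le\mathcal N$, the estimate \eqref{eq:regmean} gives
\[
\mathcal N\ll\eta^{-2}K^{-1+\eps}\Big(Y^4+\min\big(K,\mathcal N\sqrt K\big)\Big).
\]
If $\eta\ge K^{-1/4+\eps}$, the minimum contributes $O(K^{-\eps}\mathcal N)$, which can be absorbed. If $\eta<K^{-1/4+\eps}$, then $K\le Y^4$. In both cases $\mathcal N\ll\eta^{-2}K^{-1+\eps}Y^4$, which is \eqref{eq:count}.

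By \eqref{eq:mass}, the forms with $\nu(f)<K^{-2/5}$ contribute $O(K^{-2}\cdot K\log K)$ to $\sum_f\nu(f)^6$, and every form has $\nu(f)\ll\log K$. Summing \eqref{eq:count} over dyadic $\eta$, we find
\[
\sum_{f\in\cF(K)\setminus\cE}\nu(f)^6\ll K^{-1+6\eps}.
\]
The theorem follows from \eqref{eq:nu}, after renaming $\eps$. \qed

\subsection{Proof of Theorem \ref{thm:C}}
By Theorem \ref{thm:B}, the number of $f\in\cF(K)$ with $|L(1/2,f)|>\kappa^{1/3+\delta}$ is
\[
\ll K^\eps+K^{5+\eps}K^{-4-12\delta}\ll K^{1-12\delta+\eps}.
\]
For each fixed $\delta>0$, the weights that contain such a form therefore have density zero. If $\delta(\kappa)\to0$ slowly enough, the weights with $\max_f|L(1/2,f)|>\kappa^{1/3+\delta(\kappa)}$ still have density zero. Let $\mathcal W$ be their complement.

Finally, \eqref{eq:nu} and \eqref{eq:mass} give $\sum_{f\in\cF(K)}|L(1/2,f)|^2\ll K^{2+\eps}$, and $|L(1/2,f)|^2\ll K^{1+\eps}$ for each $f$. The forms in $\cE$ thus contribute $O(K^{2+\eps})$ to the fourth moment. By H\"older's inequality, the remaining forms contribute
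\[
\ll(K^{2+\eps})^{4/5}(K^{5+\eps})^{1/5}=K^{13/5+\eps}.
\]
This completes the proof. \qed

\begin{thebibliography}{CFKRS05}

\bibitem[Bir25]{Biro} A. Bir\'o, \emph{Cusp forms of weight 1/2 and pairs of quadratic forms}, arXiv:2507.02522.

\bibitem[BC22]{BC} V. Blomer and A. Corbett, \emph{A symplectic restriction problem}, Math. Ann. 382 (2022); arXiv:1912.07496.

\bibitem[CFKRS05]{CFKRS} J. B. Conrey, D. W. Farmer, J. P. Keating, M. O. Rubinstein and N. C. Snaith, \emph{Integral moments of $L$-functions}, Proc. London Math. Soc. 91 (2005), 33--104.

\bibitem[CTWZ25]{CTWZ} S. Creech, H. Twiss, Z. Wei and P. Zenz, \emph{Second moment of central values of half-integral weight modular forms and subconvexity}, arXiv:2512.20483.

\bibitem[DI82]{DI} J.-M. Deshouillers and H. Iwaniec, \emph{Kloosterman sums and Fourier coefficients of cusp forms}, Invent. Math. 70 (1982), 219--288.

\bibitem[DK00]{DK} W. Duke and E. Kowalski, \emph{A problem of Linnik for elliptic curves and mean-value estimates for automorphic representations}, with an appendix by D. Ramakrishnan, Invent. Math. 139 (2000), 1--39.

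\bibitem[DZ25]{DZ} A. Dunn and A. Zaharescu, \emph{The twisted second moment of modular half-integral weight $L$-functions}, J. Eur. Math. Soc. 27 (2025), 1--69.

\bibitem[ELMV12]{ELMV} M. Einsiedler, E. Lindenstrauss, P. Michel and A. Venkatesh, \emph{The distribution of closed geodesics on the modular surface, and Duke's theorem}, Enseign. Math. 58 (2012), 249--313.

\bibitem[Gal70]{Gallagher} P. X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. 11 (1970), 329--339.

\bibitem[GJ78]{GJ} S. Gelbart and H. Jacquet, \emph{A relation between automorphic representations of $\GL(2)$ and $\GL(3)$}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978), 471--542.

\bibitem[GKZ87]{GKZ} B. Gross, W. Kohnen and D. Zagier, \emph{Heegner points and derivatives of $L$-series. II}, Math. Ann. 278 (1987), 497--562.

\bibitem[HT88]{HT} R. R. Hall and G. Tenenbaum, \emph{Divisors}, Cambridge University Press, 1988.

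\bibitem[HS25]{HS} W. Heap and A. Sahay, \emph{The fourth moment of the Hurwitz zeta function}, J. Reine Angew. Math. 818 (2025).

\bibitem[HB78]{HB} D. R. Heath-Brown, \emph{The twelfth power moment of the Riemann zeta-function}, Quart. J. Math. 29 (1978), 443--462.

\bibitem[HK22]{HK} P. Humphries and R. Khan, \emph{The twelfth moment of Hecke $L$-functions in the weight aspect}, arXiv:2207.00543.

\bibitem[IK04]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, American Mathematical Society, 2004.

\bibitem[IS95]{IS} H. Iwaniec and P. Sarnak, \emph{$L^\infty$ norms of eigenfunctions of arithmetic surfaces}, Ann. of Math. 141 (1995), 301--320.

\bibitem[Jut04]{Jutila} M. Jutila, \emph{The twelfth moment of central values of Hecke series}, J. Number Theory 108 (2004), 157--168.

\bibitem[Kir15]{Kiral} E. M. K\i ral, \emph{Subconvexity for half integral weight $L$-functions}, Math. Z. 281 (2015), 689--722.

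\bibitem[Koh80]{Kohnen80} W. Kohnen, \emph{Modular forms of half-integral weight on $\Gamma_0(4)$}, Math. Ann. 248 (1980), 249--266.

\bibitem[Koh85]{Kohnen85} W. Kohnen, \emph{Fourier coefficients of modular forms of half-integral weight}, Math. Ann. 271 (1985), 237--268.

\bibitem[KZ81]{KZ} W. Kohnen and D. Zagier, \emph{Values of $L$-series of modular forms at the center of the critical strip}, Invent. Math. 64 (1981), 175--198.

\bibitem[Niw75]{Niwa} S. Niwa, \emph{Modular forms of half integral weight and the integral of certain theta-functions}, Nagoya Math. J. 56 (1975), 147--161.

\bibitem[Pen01]{Peng} Z. Peng, \emph{Zeros and central values of automorphic $L$-functions}, Ph.D. thesis, Princeton University, 2001.

\bibitem[Rez15]{Reznikov} A. Reznikov, \emph{A uniform bound for geodesic periods of eigenfunctions on hyperbolic surfaces}, Forum Math. 27 (2015), 1569--1590.

\bibitem[Shi73]{Shimura} G. Shimura, \emph{On modular forms of half integral weight}, Ann. of Math. 97 (1973), 440--481.

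\bibitem[TZ21]{TZ} J. Thorner and A. Zaman, \emph{An unconditional $\GL_n$ large sieve}, Adv. Math. 378 (2021); arXiv:1906.07717.

\end{thebibliography}

\end{document}
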